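\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Rees}{Rees}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\kk}{\Bbbk}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}

\title{Divided powers and formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drummond-Cole and Horel showed that an algebra over an operad is formal if the degree twisting of its homology by a unit $\alpha$ lifts to the chain level, provided that homotopy transfer is available and that every $\alpha^k-1$ is invertible. We prove a statement that needs neither hypothesis: over any commutative ring, such a lift trivializes the Rees algebra of the canonical filtration over the ring of $\alpha$-divided powers. This ring is optimal. We also treat symmetric operads outside characteristic zero. The result always holds up to coherent homotopy, it holds strictly for commutative algebras, and its strict form fails for general operads. As an application we find the exact $\ell$-adic radius of convergence of formality.
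\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an algebra over an operad $P$ in chain complexes over a commutative ring $R$, and let $H$ be its homology. A unit $\alpha$ of $R$ defines an automorphism $\sigma_\alpha$ of $H$, the \emph{degree twisting}, which is multiplication by $\alpha^n$ on $H_n$. Over a field of characteristic zero, and for $\alpha$ of infinite order, a chain-level lift of $\sigma_\alpha$ forces $A$ to be formal. This criterion goes back to Sullivan~\cite[Theorem~12.7]{Sul} and to Guill\'en Santos--Navarro--Pascual--Roig~\cite{GNPR}. Cirici and Horel~\cite{CH22} gave versions with torsion coefficients.

The Main Theorem of Drummond-Cole and Horel~\cite{DCH} extends the criterion to rings, under three hypotheses.
\begin{enumerate}
\item[(i)] The complex $H$ is a homotopy retract of $A$.
\item[(ii)] The operad is reduced and connected weight-graded, and it is non-symmetric unless $R$ is a $\QQ$-algebra.
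\item[(iii)] All the elements $\alpha^k-1$ are units. If only the first $n$ are, the conclusion is $n$-formality.
\end{enumerate}
These are real restrictions. The first fails for a complex of free $\ZZ_\ell$-modules with torsion in its homology. The second excludes commutative algebras in characteristic $p$. The third never holds in full over $\ZZ_\ell$, which is where Frobenius lifts occur.

In this paper we determine what a lift of $\sigma_\alpha$ implies without these hypotheses. Following Kaledin~\cite{Kal} and Lunts~\cite{Lun}, we view the Rees algebra $\Rees(A)$ of the canonical filtration as a deformation of $H$ over $R[s]$. Given a graded $R[s]$-algebra $S$, we call $A$ \emph{$S$-formal} if this deformation becomes trivial over $S$ (Definition~\ref{defi: S-formal}). We write $A_\pi$ for the fiber of the deformation at $s=\pi$. Thus $A_1=A$, and if $A$ has a minimal $A_\infty$-model with operations $\mu_2,\mu_3,\mu_4,\dots$, then $A_\pi$ has one with operations $\mu_2,\pi\mu_3,\pi^2\mu_4,\dots$. Put
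\[
D_k=(\alpha-1)(\alpha^2-1)\cdots(\alpha^k-1).
\]
The ring $\Gamma_\alpha$ of \emph{$\alpha$-divided powers} is the free $R$-module on symbols $\gamma_k$ that multiply like $s^k/D_k$. As in~\cite{DCH}, \emph{classically formal} means connected to the homology by a zig-zag of strict quasi-isomorphisms.

\begin{maintheorem}
Let $R$ be a commutative ring, $\alpha$ a unit of $R$, and $P$ a differential graded operad in non-negative degrees. Let $A$ be a $P$-algebra with an endomorphism $\varphi$ that induces $\sigma_\alpha$ on homology. Then $A$ is $\Gamma_\alpha$-formal, and it is $S$-formal for every base $S$ that receives a map from $\Gamma_\alpha$. In particular:
\begin{itemize}
\item If every $\alpha^k-1$ is a unit, then $A$ is classically formal.
\item If $\alpha^k-1$ is a unit for $1\le k\le n$, then $A$ is $R[s]/(s^{n+1})$-formal.
\item If $\pi\in R$ and every $D_k$ is a non-zero-divisor dividing $\pi^k$, then $A_\pi$ is classically formal.
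\end{itemize}
In general the zig-zags consist of $P\otimes\E$-algebras, where $\E$ is the Barratt--Eccles operad. They can be chosen to consist of $P$-algebras if
\begin{enumerate}
\item[(a)] $P$ is non-symmetric, or
\item[(b)] $R$ is a $\QQ$-algebra, or
\item[(c)] $P$ has one color and each $P(r)$ is a complex of projective $R[\mathbb{S}_r]$-modules.
\end{enumerate}
If $A$ is a commutative dg-algebra, they can be chosen to consist of commutative dg-algebras.
\end{maintheorem}

This contains the Main Theorem of~\cite{DCH}; see Proposition~\ref{prop: minimal}. The next two results show that neither the base nor the treatment of general symmetric operads can be improved.

\begin{introtheorem}\label{theo: optimal}
Fix $R$, a unit $\alpha$ and a base $S$. The following are equivalent.
\begin{enumerate}
\item There is a map of bases $\Gamma_\alpha\to S$.
\item Every algebra with a lift of $\sigma_\alpha$, over every non-symmetric colored operad in $R$-modules, is $S$-formal.
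\end{enumerate}
Moreover, if $s^n$ is not divisible by $D_n$ in $S$ for some $n$, then some associative dg-algebra with a lift of $\sigma_\alpha$ is not $S$-formal.
\end{introtheorem}

\begin{introtheorem}\label{theo: strict}
Suppose that $R$ is not a $\QQ$-algebra, and let $\alpha$ be any unit. There are an operad $P$ in $R$-modules and a $P$-algebra $A$ such that $H$ is a homotopy retract of $A$ and $\sigma_\alpha$ lifts to an automorphism of $A$, but $A$ is not classically formal as a $P$-algebra.
\end{introtheorem}

So a lift of $\sigma_\alpha$ implies strict classical formality over all operads if and only if $R$ is a $\QQ$-algebra in which every $\alpha^k-1$ is a unit.

For an illustration, let $\ell$ be an odd prime and $\alpha$ a topological generator of $\ZZ_\ell^\times$. The method of~\cite{DCH} stops after $\ell-2$ steps, since $\alpha^{\ell-1}-1$ is not a unit. Our theorem controls all the higher operations. It says that $A_\pi$ is formal as soon as $\pi$ has valuation at least $\ell/(\ell-1)^2$, for instance for $\pi=\ell$, and by Theorem~\ref{theo: optimal} no smaller bound works.

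Let us compare this with the work that followed~\cite{DCH}. Emprin extended the criterion to colored operads and properads, and to other automorphisms of the homology; see~\cite[Theorem~4.9]{Emp24} and~\cite[Theorems~3.26 and~3.27]{Emp26}. Her results start from a transferred structure, replace (iii) by other invertibility or injectivity conditions, and conclude gauge formality. Cirici and Horel~\cite[Theorem~4.15]{CH26} proved tame formality for the $E_\infty$-algebras of certain varieties, which is an integral statement in a range of degrees and a rational one beyond it. To our knowledge the trivialization over $\Gamma_\alpha$, its optimality, the strict result for commutative algebras over any ring, and Theorem~\ref{theo: strict} are new. We do not treat properads or automorphisms other than degree twistings, and we do not know whether the strict statement holds for Lie algebras in characteristic $p$.

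\subsection*{Structure of the paper}
Section~\ref{sec: reminder} sets up Rees algebras and divided powers. Section~\ref{sec: proof} proves the Main Theorem. The idea is that $\varphi$ equips $\Rees(A)$ with an $\alpha$-difference connection up to homotopy, whose horizontal sections over $\Gamma_\alpha$ give a trivialization, as in the $q$-analogue of the divided power Poincar\'e lemma. Section~\ref{sec: limits} proves Theorems~\ref{theo: optimal} and~\ref{theo: strict}. Section~\ref{sec: variant} gives a variant for sparse homology, and Section~\ref{sec: applications} contains the applications.

\subsection*{Conventions}
Complexes are homologically graded and may be unbounded, and undecorated tensor products are over $R$. Operads may have any set of colors and operations of any arity, including $0$. Colors are left out of the notation, and $P\otimes\E$ is the aritywise tensor product. The homology $H$ is a $P$-algebra through $P\to H_0(P)$. A \emph{commutative dg-algebra} is unital and graded commutative, and its odd elements square to zero.

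\section{Reminder on Rees algebras and divided powers}\label{sec: reminder}

\subsection{Weights}
A \emph{weighted} complex is a direct sum of complexes $Y=\bigoplus_{w\in\ZZ}Y(w)$. Weights introduce no signs. In a weighted $P$-algebra the operations add weights, and maps of weighted algebras preserve them. The \emph{excess} of a homogeneous element is its degree minus its weight.

Let $\tau_{\ge w}$ denote the subcomplex formed by all elements of degree $>w$ and the cycles of degree $w$. For a weighted $P$-algebra $Y$ put $\tau Y=\bigoplus_w\tau_{\ge w}Y(w)$. This is a subalgebra, because $P$ lies in non-negative degrees. For the same reason
\[
\Rees(A)=\bigoplus_{w\in\ZZ}\tau_{\ge w}A
\]
is a weighted $P$-algebra over $R[s]$, where $s$ has weight $-1$ and acts by the inclusions $\tau_{\ge w}A\subset\tau_{\ge w-1}A$. Its homology is $H[s]$, with $H_w$ in weight $w$. The projections $\tau_{\ge w}A\to H_w$ form a surjective map of weighted $P$-algebras $\Rees(A)\to H$.

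\subsection{Change of base}
A \emph{base} is a commutative graded $R$-algebra $S=\bigoplus_{k\ge0}S_k$, with $S_0=R$ and each $S_k$ flat, together with an element $s\in S_1$. We place $S_k$ in degree $0$ and weight $-k$. A map of bases is a graded algebra map preserving $s$. We write
\[
A_S=\Rees(A)\otimes_{R[s]}S .
\]

\begin{lemma}\label{lemma: base change}
Let $Y$ be a weighted complex of $R[s]$-modules such that $s$ is injective on $Y$ and on $H(Y)$. Then $H(Y\otimes_{R[s]}S)=H(Y)\otimes_{R[s]}S$. In particular $H(A_S)=H\otimes S$.
\end{lemma}

\begin{proof}
The complex $Y\otimes_{R[s]}S$ is the cokernel of $s\otimes1-1\otimes s$ acting on $Y\otimes S$. This map is injective: consider the component of lowest $S$-degree, and use flatness. For the same reason it is injective on $H(Y\otimes S)=H(Y)\otimes S$. The long exact sequence gives the result.
\end{proof}

\begin{defi}\label{defi: S-formal}
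The algebra $A$ is \emph{$S$-formal} if $A_S$ and $H\otimes S$ are connected by a zig-zag of quasi-isomorphisms of weighted $P$-algebras over $S$ that induces the identification of Lemma~\ref{lemma: base change}.
\end{defi}

For $\pi\in R$ put $A_\pi=\Rees(A)/(s-\pi)$.

\begin{lemma}\label{lemma: fiber}
Let $S=R[u]$ with $s=\pi u$. Then $H(A_\pi)=H$, and $A$ is $S$-formal if and only if $A_\pi$ is classically formal. In particular $R[s]$-formality is classical formality.
\end{lemma}

\begin{proof}
For a weighted $R[u]$-module $Y$, the quotient $Y/(u-1)$ is the colimit of the maps $u\colon Y(w)\to Y(w-1)$, so it is an exact functor of $Y$. It takes $A_S$ to $A_\pi$ and $H\otimes S$ to $H$. This gives the first claim and one implication. It also shows that $A_S(w)\to A_\pi$ induces the inclusion $H_{\ge w}\subset H$. Hence
\[
A_S\longleftarrow\tau A_S\longrightarrow\Rees(A_\pi)
\]
are quasi-isomorphisms, where $u$ acts on the right as the Rees parameter. The other implication follows, because $\Rees$ preserves quasi-isomorphisms and $\Rees(H)=H[u]$.
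\end{proof}

\subsection{Divided powers}
Suppose first that $\alpha$ is an indeterminate and $R=\ZZ[\alpha^{\pm1}]$. We call this the \emph{universal case}. The quotients $D_{i+j}/D_iD_j$ are the Gaussian binomial coefficients, which lie in $R$. So the elements $\gamma_k=s^k/D_k$ of $\QQ(\alpha)[s]$ form an $R$-basis of a subring. For general $R$ and $\alpha$ we define $\Gamma=\Gamma_\alpha$ by extension of scalars from this subring. It is a base, and
\[
\gamma_0=1,\qquad s\gamma_{k-1}=(\alpha^k-1)\gamma_k,\qquad s^k=D_k\gamma_k .
\]
Define $\nabla\colon\Gamma\to\Gamma$ by $\nabla\gamma_0=0$ and $\nabla\gamma_k=\gamma_{k-1}$. It is a split surjection with kernel $R$, and
\begin{equation}\label{eq: Leibniz}
\nabla s=\alpha-1,\qquad \nabla(fg)=(\nabla f)g+f(\nabla g)+s(\nabla f)(\nabla g).
\end{equation}
It is enough to check the second identity in the universal case. There it holds because $s$ is not a zero-divisor and $1+s\nabla$ is the ring endomorphism $\gamma_k\mapsto\alpha^k\gamma_k$.

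\section{Trivializing the Rees algebra}\label{sec: proof}

In this section $A$ and $\varphi$ are as in the Main Theorem. We write
\[
M=\Rees(A),\qquad I=\ker(M\to H),\qquad N=A_\Gamma .
\]
Then $H(I)=sH[s]$. Let $T$ be the endomorphism of the weighted $P$-algebra $M$ given by $\alpha^{-w}\varphi$ in weight $w$. We have $Ts=\alpha sT$, and the hypothesis on $\varphi$ says that $T-1$ maps $M$ into $I$.

\subsection{The key lemma}
We would like to consider the operator $(T-1)/s$ on $N$. The following lemma provides a substitute that is expressed entirely by maps of algebras.

\begin{lemma}\label{lemma: key}
There is a map of weighted $P$-algebras $\rho\colon\widehat N\to N$ with two sections $j_0,j_1$, which are $R$-linear maps of weighted $P$-algebras, such that the following holds. If $J=\ker\rho$ and $\partial=j_1-j_0\colon N\to J$, then $H(J)$ is concentrated in positive excess and the sequence
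\begin{equation}\label{eq: exact}
0\longrightarrow H\longrightarrow H(N)\xrightarrow{\ \partial\ }H(J)\longrightarrow0
\end{equation}
is exact. If $A$ is a commutative dg-algebra, so is $\widehat N$.
\end{lemma}

\subsection{A first example}
Before the proof, we describe the zig-zag that results when $A$ is an associative algebra and every $\alpha^k-1$ is a unit. Let $B$ consist of the expressions $a+\eta b$ with $a\in M$ and $b\in I$, where $\eta$ is a symbol of degree $-1$. Set
\begin{align*}
d(a+\eta b)&=da+\eta(Ta-a-db),\\
(a+\eta b)(a'+\eta b')&=aa'+\eta\bigl(b\,Ta'+(-1)^{|a|}ab'\bigr).
\end{align*}
This is a weighted dg-algebra, and as a complex it is the homotopy fiber of $T-1\colon M\to I$. On homology $T-1$ multiplies $Hs^k$ by $\alpha^k-1$, so it is onto with kernel $H$. The projection $B\to M$, followed by $M\to H$ or by $M\to M/(s-1)=A$, therefore gives quasi-isomorphisms
\[
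H\longleftarrow B\longrightarrow A .
\]
No retraction has been chosen. Forgetting the product, this is a splitting criterion of the kind introduced by Deligne~\cite{Del}.

\subsection{Construction of the two sections}

\begin{proof}[Proof of Lemma~\ref{lemma: key}]
Let $\widehat M=M\times_HM$ be the algebra of pairs $(a,b)$ with $b-a\in I$, with $s$ acting diagonally. Since $sM\subset I$, there is an operator $e(a,b)=(0,sb)$ on $\widehat M$. It satisfies $e^2=se$, and the operations of $P$ are linear over it in each variable. Hence
\[
\widehat N=\widehat M\otimes_{R[s]}\Gamma
\]
is a weighted $P$-algebra over the commutative ring $\widehat\Gamma=\Gamma[e]/(e^2-se)$, where $e$ has weight $-1$. It is a commutative dg-algebra if $A$ is one. Let $\rho$ be induced by the first projection and $j_0$ by the diagonal. Then $J=I\otimes_{R[s]}\Gamma$. By Lemma~\ref{lemma: base change} we have $H(J)=sH\otimes\Gamma$, which lies in positive excess.

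By~\eqref{eq: Leibniz}, the formula $\theta(f)=f+e\nabla f$ defines a weight-preserving ring homomorphism $\theta\colon\Gamma\to\widehat\Gamma$ with $\theta(s)=s+(\alpha-1)e$. Put
\[
j_1(a\otimes f)=\theta(f)\cdot\bigl((a,Ta)\otimes1\bigr).
\]
This is well defined on $M\otimes_{R[s]}\Gamma$, because
\[
(sa,Tsa)=(sa,\alpha sTa)=\bigl(s+(\alpha-1)e\bigr)(a,Ta).
\]
It is a map of $P$-algebras since $\theta$ and $a\mapsto(a,Ta)$ are multiplicative. It is a section of $\rho$ since $\rho e=0$. Explicitly,
\[
\partial(a\otimes f)=(Ta-a)\otimes f+(sTa)\otimes\nabla f\ \in\ I\otimes_{R[s]}\Gamma .
\]
Let $a\in M(w)$ be a cycle of degree $w$. Then $Ta-a$ is the boundary of an element of $A_{w+1}\subset I(w)$. So $\partial$ induces the map $[a]\otimes f\mapsto(s[a])\otimes\nabla f$ from $H\otimes\Gamma$ to $sH\otimes\Gamma$. This map is onto with kernel $H\otimes1$.
\end{proof}

\subsection{From the key lemma to formality}

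\begin{proof}[Proof of the Main Theorem, apart from the commutative case]
Let $K$ be the normalized cochain complex of the $1$-simplex. Normalized cochains of simplicial sets are naturally $\E$-algebras~\cite{BF}. So for a $P$-algebra $Y$, the complex $Y\otimes K$ is an algebra over $Q=P\otimes\E$. The inclusion $Y\to Y\otimes K$ of the constants and the evaluations $\ev_0,\ev_1\colon Y\otimes K\to Y$ are maps of $Q$-algebras. In case (a) the same is true with $Q=P$, using only the cup product of $K$. In case (b) it is true with $Q=P$ if we take for $K$ the commutative algebra $R[x,dx]$ of polynomial forms.

Let $B$ be the set of pairs $(n,\xi)\in N\times(\widehat N\otimes K)$ such that
\[
\ev_0\xi=j_0n,\qquad\ev_1\xi=j_1n,\qquad(\rho\otimes\id)\xi=n\otimes1 .
\]
Each condition equates two maps of weighted $Q$-algebras, so $B$ is a weighted $Q$-algebra. Let $K'\subset K$ be the kernel of $\ev_0$. Subtracting $j_0n\otimes1$ from $\xi$ identifies the complex $B$ with the pullback of
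\[
N\xrightarrow{\ \partial\ }J\xleftarrow{\ \ev_1\ }J\otimes K' .
\]
The complex $K'$ is contractible and $\ev_1\colon K'\to R$ is onto, so $B$ is a homotopy fiber of $\partial$. By~\eqref{eq: exact}, the projection $B\to N$ identifies $H(B)$ with $H\subset H\otimes\Gamma$.

The maps $M\to H$ and $\Gamma\to R$ induce a map $N\to H$, and the composite $B\to H$ is a quasi-isomorphism. Given a map of bases $\Gamma\to S$, we also have $B\to N\to A_S$. Extend both maps $S$-linearly:
\begin{equation}\label{eq: zigzag}
H\otimes S\longleftarrow B\otimes S\longrightarrow A_S .
\end{equation}
By flatness $H(B\otimes S)=H\otimes S$. On homology both maps are $S$-linear and restrict to the identity of $H$. Thus $A$ is $S$-formal as a $Q$-algebra.

For case (c) we use~\cite[Theorem~12.5.A]{Fre}: a quasi-isomorphism of $\mathbb{S}$-cofibrant operads induces a Quillen equivalence between their semi-model categories of algebras. We apply it to $P\otimes\E\to P$ and to algebras in weighted complexes. If $B^c\to B$ is a cofibrant replacement and $B'$ is the $P$-algebra induced from $B^c$, then $B^c\to B'$ is a quasi-isomorphism. The maps from $B^c$ to the $P$-algebras $H$ and $A_S$ factor through $B'$, which can therefore replace $B$ in~\eqref{eq: zigzag}.

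Finally we deduce the three special cases. If every $\alpha^k-1$ is a unit, then $\Gamma=R[s]$. If the first $n$ are units, the quotient of $\Gamma$ by the $\gamma_k$ with $k>n$ is $R[s]/(s^{n+1})$. Under the third hypothesis, $\gamma_k\mapsto(\pi^k/D_k)u^k$ is a map of bases $\Gamma\to R[u]$ with $s=\pi u$. In the first and third cases we conclude with Lemma~\ref{lemma: fiber}.
\end{proof}

Note that the zig-zag~\eqref{eq: zigzag} is functorial in the pair $(A,\varphi)$.

\subsection{Commutative algebras}
Outside characteristic zero there is no commutative model of the interval. Nor can we appeal to the associative case: there are commutative algebras that are formal only as associative algebras~\cite[Proposition~4.2]{FMM}. Instead we enlarge $N$ until the kernel of $\partial$ computes its homotopy fiber. The tool is Tate's adjunction of variables~\cite{Tate}; compare also~\cite[Appendix~B]{PVdB}, where an algebra is replaced by one with a locally finite automorphism.

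By a \emph{system} we mean data $(N,\widehat N,\rho,j_0,j_1)$ consisting of a map of weighted commutative dg-algebras and two sections, such that $H(\partial)$ is onto and its kernel lies in excess $0$. An \emph{extension} is a system obtained from a map $N\to N'$ by forming $\widehat N'=\widehat N\otimes_NN'$ along $j_0$ and choosing an extension of $j_1$. We require that $Y\to Y\otimes_NN'$ be a quasi-isomorphism for every weighted dg $N$-module $Y$. In particular $N\to N'$ and $J\to J'$ are quasi-isomorphisms. Extensions are closed under transfinite composition.

\begin{lemma}\label{lemma: Tate}
Given a system and a homogeneous element $a\in J$ of positive excess, there is an extension in which $a$ lies in the image of $\partial$.
\end{lemma}

\begin{proof}
Let $z\in N$ be a homogeneous cycle, and let $b\in J$ be homogeneous with $db=\partial z$. We can then adjoin to $N$ and $\widehat N$ a variable $v$, polynomial or exterior according to its parity, with
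\[
dv=z,\qquad \rho v=j_0v=v,\qquad j_1v=v+b .
\]
We begin by adjoining $x$ with $dx=0$ and $\partial x=da$, and then $y$ with $dy=x$ and $\partial y=a$. It remains to kill the homology that this creates.

Each variable will have a \emph{length}, equal to $1$ for $x$ and $y$. At any stage, let $N'$ and $J'$ be the algebra and the ideal constructed so far, and let $W(m)$ be the free $R$-module on the monomials of total length $m$. Let $F_mN'$ and $F_mJ'$ be spanned, over $N$ and $J$, by the monomials of length at most $m$. Every variable $v$ of length $m$ will have $m$ times the weight of $a$, and will satisfy
\[
dv\in W(m)+F_{m-1}N',\qquad\partial v\in F_{m-1}J' .
\]
Then $\partial$ preserves the filtrations, and $\partial W(m)\subset F_{m-1}J'$ because $j_1$ is multiplicative. The leading part of $d$ makes $W(m)$ a complex, and $Y\otimes_NN'$ is filtered with quotients $Y\otimes W(m)$. So it suffices to make $W(m)$ contractible for every $m\ge1$.

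If $y$ is odd, then $W(m)$ has basis $x^{m-1}y,\ x^m$ and is already contractible. Suppose that $y$ is even, so that $x^2=0$. We will arrange that every variable other than $x$ has excess at least its length, as is true of $y$. Since $x$ has non-negative excess and occurs at most once in a monomial, $W(m)$ then lies in excess at least $m-1$. In particular it is a bounded below complex of free modules, and is contractible once it is acyclic.

The complex $W(1)$ is acyclic. Let $m\ge2$, and assume that $W(i)$ is acyclic for $0<i<m$. Then $N\to F_{m-1}N'$ and $J\to F_{m-1}J'$ are quasi-isomorphisms. Let $z_0$ be a homogeneous cycle of the complex $W(m)$. Its differential $dz_0$ in $N'$ is a cycle of $F_{m-1}N'$, and $\partial dz_0=d\partial z_0$ is a boundary in $F_{m-1}J'$. So the class of $dz_0$ lies in the kernel of $H(\partial)$, and it vanishes unless $z_0$ has excess $1$. If $z_0$ has excess $1$, then $m=2$ and $z_0$ is a multiple of $xy$, so $dz_0=0$.

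In either case we can add an element of $F_{m-1}N'$ to $z_0$ and obtain a cycle $z$. Then $\partial z$ is a cycle of $F_{m-1}J'$. Since $H(\partial)$ is onto, we can change $z$ by a cycle of $F_{m-1}N'$ so that $\partial z=db$ with $b\in F_{m-1}J'$. Adjoin a variable $v$ of length $m$ with $dv=z$ and $\partial v=b$. Its excess is at least $m$, it kills $z_0$ in $W(m)$, and $F_{m-1}$ is unchanged. Doing this for all $z_0$, and repeating countably many times, makes $W(m)$ acyclic. This completes the induction.
\end{proof}

\begin{proof}[Proof of the Main Theorem in the commutative case]
Start from the system of Lemma~\ref{lemma: key}. Apply Lemma~\ref{lemma: Tate} successively to all homogeneous elements of $J$ of positive excess, and repeat this countably many times. We obtain an extension in which $\partial\colon N'\to J'$ is onto in positive excess. Cycles of $J'$ of excess $0$ are boundaries, so $\partial\colon\tau N'\to\tau J'$ is onto. Its kernel $B$ is a subalgebra, being the equalizer of $j_0$ and $j_1$.

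Truncation changes neither $H(N')$ nor $H(J')$, so $H(B)=H$ by~\eqref{eq: exact}. Since $B$ lies in non-negative excess, the projection to its homology in excess $0$ is a quasi-isomorphism of algebras $B\to H$. For a map of bases $\Gamma\to S$ we get quasi-isomorphisms of commutative dg-algebras
\[
H\otimes S\longleftarrow B\otimes S\longrightarrow A_S\otimes_NN'\longleftarrow A_S .
\]
The three special cases follow as before.
\end{proof}

\subsection{Comparison with homotopy transfer}
Assume now that $P$ is concentrated in degree $0$ and that (i) and (ii) hold. We use the notation of~\cite[Section~1]{DCH}. Thus $P_\infty$-structures and their morphisms are encoded by a cooperad $C$, and their $i$th components are their restrictions to the part $C_i$ of degree $i$. The transfer theorem recalled there gives a $P_\infty$-structure $m=(m_1,m_2,\dots)$ on $H$, with $P_\infty$-quasi-isomorphisms to and from $A$ that extend the retraction. The operations in $m_i$ have degree $i-1$, and $m_1$ is the induced structure. In~\cite{DCH}, $A$ is called \emph{$n$-formal} if $m$ is isomorphic to a structure whose components of index $2,\dots,n$ vanish.

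\begin{prop}\label{prop: minimal}
There are maps $f_i\colon C_i(H)\to H$, with $f_0=\id$, such that $\sum_i\gamma_if_i$ is a $\Gamma$-linear $P_\infty$-isomorphism
\[
(H\otimes\Gamma,\ m_1)\longrightarrow\Bigl(H\otimes\Gamma,\ \sum_is^{i-1}m_i\Bigr).
\]
If $\alpha^k-1$ is a unit for $1\le k\le n$, then $A$ is $(n+1)$-formal. If this holds for all $k$, then $m$ is isomorphic to $m_1$.
\end{prop}

\begin{proof}
The retraction of $A$ onto $H$ restricts to $R[s]$-linear homotopy equivalences $M\simeq H[s]$ and $I\simeq sH[s]$. Hence $N$ and $J$ are homotopy equivalent to their homologies, on which $\partial$ is a split surjection with kernel $H$. So $H$ is a weighted homotopy retract of the $P$-algebra $B$ in~\eqref{eq: zigzag}. The structure transferred from $B$ preserves weights, and $H$ lies in excess $0$, so this structure is $m_1$. We obtain a weight-preserving $P_\infty$-morphism from $(H,m_1)$ to $B$, and hence to $N$.

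The $P_\infty$-morphism from $A$ to $(H,m)$ consists of a chain map and of operations of positive degree. So it preserves canonical filtrations, and it induces a $P_\infty$-morphism from $N$ to $(H\otimes\Gamma,\sum s^{i-1}m_i)$. The $i$th component of the composite takes values in the part of excess $i$, which is $H\gamma_i$. This defines $f_i$, and $f_0=\id$.

Suppose that $D_1,\dots,D_n$ are units. The equation for a morphism on $C_i(H)$ has values in $H\gamma_{i-1}$ and involves only $f_0,\dots,f_{i-1}$. For $i\le n+1$ it says that the coalgebra automorphism with components $f_0,f_1/D_1,\dots,f_n/D_n,0,\dots$ intertwines $m_1$ and $m$ on $C_i(H)$. Conjugating $m$ by this automorphism gives a structure that agrees with $m_1$ up to index $n+1$. If all the $D_i$ are units, use all the maps $f_i/D_i$.
\end{proof}

The Main Theorem of~\cite{DCH} states $n$-formality here. The extra step can also be read off from the induction in that paper; what is new in the proposition is the first assertion, which covers every order.

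\section{Optimality of the main theorem}\label{sec: limits}

\subsection{The base}
We build examples in which a trivialization over $S$ produces an eigenvector of a triangular matrix with diagonal $1,\alpha,\alpha^2,\dots$.

A \emph{row} is a sequence of complexes $Y^0,Y^1,\dots$ with chain maps $\delta\colon Y^j\to Y^{j+1}$ such that $\delta^2=0$. Let $\Theta(Y)$ be the module of sequences of elements $c_j\in Y^j$ of degree $j$ with $dc_j=\delta c_{j-1}$, modulo the sequences of the form $dh_j+\delta h_{j-1}$. Terms of index $-1$ are zero. This is the zeroth homology of the product total complex. If every $Y^j$ is acyclic then so is that complex, as one sees by solving for $h_0,h_1,\dots$ in turn. Hence $\Theta$ inverts termwise quasi-isomorphisms.

Suppose given chain maps $Y^i\otimes Y^j\to Z^{i+j}$ between rows, satisfying
\begin{equation}\label{eq: pairing}
\delta(yy')=(\delta y)y'+(-1)^iy(\delta y')\qquad(y\in Y^i).
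\end{equation}
Then $(cc')_n=\sum_{i+j=n}c_ic'_j$ defines a product $\Theta(Y)\otimes\Theta(Y)\to\Theta(Z)$. Indeed $cc'$ satisfies the required equation. If $c$ comes from $h$ then $cc'$ comes from $\sum h_ic'_j$, and if $c'$ comes from $h$ then $cc'$ comes from $\sum(-1)^ic_ih_j$.

Call an $R[t]$-module $L$ \emph{triangular} if it is equipped with an $R$-basis whose elements $b$ have levels $|b|\ge0$, such that the spans $F^j$ of the elements of level at least $j$ satisfy $(t-\alpha^j)F^j\subset F^{j+1}$. We define a row $G(L)$. The complex $G^j(L)$ has elements $[a]$ of degree $j$ for $a\in F^j$, and $\langle a\rangle$ of degree $j+1$ for $a\in F^{j+1}$. The maps are
\[
d\langle a\rangle=[a]\in G^j(L),\qquad\delta\langle a\rangle=-[a]\in G^{j+1}(L),\qquad\delta[a]=0 .
\]
The homology of $G^j(L)$ is $F^j/F^{j+1}$ in degree $j$. So $t$ lifts $\sigma_\alpha$, and $\delta$ is zero on homology. The module $L\otimes L$ is triangular for $t\otimes t$, with levels added. For left factor in $G^i(L)$, the rules
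\[
[a][a']=[a\otimes a'],\quad\langle a\rangle[a']=\langle a\otimes a'\rangle,\quad[a]\langle a'\rangle=(-1)^i\langle a\otimes a'\rangle,\quad\langle a\rangle\langle a'\rangle=0
\]
define a pairing $G(L)\otimes G(L)\to G(L\otimes L)$ that satisfies~\eqref{eq: pairing}.

The Rees construction of $G^j(L)$ is $G^j(L)\otimes R[s]$, generated in weight $j$. So the row $G(L)_S(0)$ has terms $G^j(L)\otimes S_j$ and maps $\delta\otimes s$. Put $L_S=\prod_bb\otimes S_{|b|}$. A filtered map $b\mapsto\sum c_{b'}b'$ acts on such products by $b\otimes g\mapsto\sum c_{b'}b'\otimes s^{|b'|-|b|}g$. Sending $[b]\otimes g\in G^j(L)\otimes S_j$ to $b\otimes s^{|b|-j}g$ and summing over $j$ gives a map
\begin{equation}\label{eq: sum}
\Theta\bigl(G(L)_S(0)\bigr)\longrightarrow L_S .
\end{equation}
It is well defined because the images of $d(\langle b\rangle\otimes g)$ and $\delta(\langle b\rangle\otimes g)$ cancel. It is compatible with filtered maps and with the products.

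\begin{proof}[Proof of Theorem~\ref{theo: optimal}]
The Main Theorem shows that (1) implies (2). Assume (2). Let $L=R[t]$, with the basis
\[
e_k=(1-t)(\alpha-t)\cdots(\alpha^{k-1}-t),\qquad|e_k|=k .
\]
It is triangular, since $te_k=\alpha^ke_k-e_{k+1}$. The $R[t]$-linear map $\Delta\colon L\to L\otimes L$ with $\Delta(1)=1\otimes1$ is filtered, since $L\otimes L$ is triangular. So we can write $\Delta e_n=\sum_{i+j\ge n}c_{ij}^ne_i\otimes e_j$.

Take the complexes $G^j(L)$ and $G^j(L\otimes L)$ as colors. Let $P$ be the non-symmetric operad of all multilinear chain maps of degree $0$ between them that commute with $t$. The tautological $P$-algebra has the lift $t$ of $\sigma_\alpha$. The operad contains $\delta$, $t$, $\Delta$ and the pairings, and the identities among these hold in every $P$-algebra.

In the weight $0$ part of $H\otimes S$, the sequence $\xi=([e_0],0,0,\dots)$ satisfies $t\xi=\xi$ and $\Delta\xi=\xi\xi$. Transport its class along the zig-zag given by (2), and apply~\eqref{eq: sum}. We get an element $g=\sum e_k\otimes g_k$ of $L_S$ with $g_0=1$, $tg=g$ and $\Delta g=g\otimes g$. These equations read
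\begin{equation}\label{eq: g}
sg_{k-1}=(\alpha^k-1)g_k,\qquad g_ig_j=\sum_{n\le i+j}c_{ij}^n\,s^{i+j-n}g_n .
\end{equation}
By the first, $\gamma_k\mapsto g_k$ is an $R[s]$-linear map $\Gamma\to S$. By the second it is multiplicative, provided that the $\gamma_k$ satisfy the same equation. We check this in the universal case. The element $\gamma=\sum e_k\otimes\gamma_k$ is fixed by $t$. So $\Delta\gamma-\gamma\otimes\gamma$ is fixed by $t$ and has no term of level $0$. Its term of lowest level $k$ would be killed by the non-zero-divisor $\alpha^k-1$, so the difference is zero. This proves (1).

For the last assertion take $L=R[t]/(e_{n+1})$. Let $\Lambda$ be the $R$-algebra whose dg-modules are the rows $Y^0\to\dots\to Y^n$ of complexes of $R[t]$-modules. Let $G'$ be the dg $\Lambda$-module $G(L)$ shifted down by $n+1$, so that it lies in negative degrees. Put
\[
A=\begin{pmatrix}\Lambda&G'\\0&R\end{pmatrix}.
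\]
The identity on the diagonal and $\alpha^{-n-1}t$ on $G'$ define a lift of $\sigma_\alpha$.

Suppose that $A$ is $S$-formal. For each algebra $Y$ in the zig-zag, the homology of $Y(0)$ is $\Lambda\times R$ in degree $0$. Hence $\tau_{\ge0}Y(0)\to\Lambda\times R$ is a quasi-isomorphism. Apply the functor
\[
Y\longmapsto\Lambda\otimes^{\mathbf L}_{\tau_{\ge0}Y(0)}Y(-n-1)
\]
to the zig-zag. At the two ends we find the direct sums of $\Lambda\otimes S_{n+1}$, in degree $0$, with the shifts of $(H(G(L))\otimes S)(0)$ and of $G(L)_S(0)$. Truncating to negative degrees, we see that these two rows are isomorphic in the derived category of $\Lambda$, compatibly with the identification of their homology. As above we get $g_0=1,g_1,\dots,g_n$ satisfying the first equation of~\eqref{eq: g}. Hence $s^n=D_ng_n$.
\end{proof}

\subsection{Symmetric operads}
We turn to Theorem~\ref{theo: strict}. The obstruction comes from $p$th powers of chains that are not cycles, the source of Flynn-Connolly's secondary Frobenius products~\cite{FC}. Such classes need not be homotopy invariant, so the point is to choose an operad for which their vanishing is.

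Since $R$ is not a $\QQ$-algebra, it has a quotient field $\kk$ of characteristic $p>0$. An operad over $\kk$ is an operad over $R$ with the same algebras, so we may assume that $R=\kk$.

Let $\Lambda=\kk[t^{\pm1}]$, with the involution $f^*(t)=f(\alpha/t)$. Let $\DD=\Lambda[\epsilon]/(\epsilon^2)$, with $\epsilon$ of degree $1$, $d\epsilon=1$ and $\epsilon^*=\epsilon$. Let $A$ be the direct sum of the following six complexes, with $\varphi$ acting by multiplication by the element shown.
\[
\begin{array}{l|l|l}
\text{complex}&\varphi&\text{homology}\\\hline
X=\Lambda\oplus(t-1)\Lambda\epsilon\subset\DD&t&\kk\text{ in degree }0\\
U=\DD&1&0\\
V=\DD&\alpha&0\\
W=\DD\otimes_\Lambda\DD&\alpha^2&0\\
Y=\Lambda\text{ in degree }p&\alpha^p&Y\\
Y'=\Lambda\text{ in degree }2p&\alpha^{2p}&Y'
\end{array}
\]
Then $\varphi$ is an automorphism inducing $\sigma_\alpha$, and $H$ is a homotopy retract of $A$ because $\kk$ is a field. Let $P(r)$ consist of all chain maps $A^{\otimes r}\to A$ of degree $0$ that commute with $\varphi$. The operad $P$ contains the projections onto the six summands, so every $P$-algebra $C$ splits into summands $C_X,\dots,C_{Y'}$. It also contains:
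\begin{itemize}
\item multiplication by elements of $\Lambda$, and the involutions of $V$ and $Y$;
\item the unit and product of $U$, the action of $U$ on $V$, the map $\boxtimes\colon V\otimes V\to W$, and the product $Y\otimes Y\to Y'$;
\item the map $\lambda\colon X\to\kk\subset U$ given by $a+b\epsilon\mapsto a(1)$, and the action of $X$ on $Y$ through $\lambda$;
\item the map $\beta\colon X\otimes V'\to V$, where $V'=X$, given by $\beta(x,z)=xz^*$;
\item the maps $\omega\colon V^{\otimes p}\to Y$ and $\omega'\colon W^{\otimes p}\to Y'$ that multiply the coefficients of top degree.
\end{itemize}
Every multilinear identity among these operations that holds in $A$ holds in every $P$-algebra. For example, $\omega$ and $\omega'$ are invariant under cyclic permutations, as $(-1)^{p-1}=1$ in $\kk$.

Let $C$ be a $P$-algebra with an isomorphism of $P$-algebras $H(C)\cong H$. For $y,y'\in C_V$ of degree $1$, the tensors $d(y^{\otimes p})$ and $(y+y')^{\otimes p}-y^{\otimes p}-y'^{\otimes p}$ are norms for the cyclic group of order $p$, so $\omega$ kills them. Thus $\omega(y^{\otimes p})$ is a cycle that depends additively on $y$. If $y$ is a cycle, then it is a boundary, and so is $\omega(y^{\otimes p})$. The same holds for $\omega'$ on elements of $C_W$ of degree $2$.

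Write $O=Z_0(C_U)$ and $Z=Z_0(C_V)$ for the cycles of degree $0$. Then $O$ is a commutative $\Lambda$-algebra and $Z$ is an $O$-module. Since $C_V$ is acyclic, we get a well-defined additive map
\[
\Phi\colon Z\to H_p(C_Y)=\Lambda,\qquad\Phi(dy)=[\omega(y^{\otimes p})].
\]
For $f\in\Lambda$, and for $x\in Z_0(C_X)$ with class $[x]\in\kk$, we have
\begin{equation}\label{eq: Phi}
\Phi(fv)=f^p\Phi(v),\qquad\Phi(v^*)=\Phi(v)^*,\qquad\Phi(\lambda(x)v)=[x]^p\Phi(v).
\end{equation}

\begin{lemma}\label{lemma: submodule}
The kernel of $\Phi$ is an $O$-submodule of $Z$.
\end{lemma}

\begin{proof}
For $u\in\DD$, the element $u\otimes1-1\otimes u$ of $\DD\otimes_\Lambda\DD$ is a multiple of $\epsilon\otimes1-1\otimes\epsilon$, whose square is zero. So the product of two such elements vanishes. In $C$ this gives
\[
(uu'v)\boxtimes v'-(uv)\boxtimes(u'v')-(u'v)\boxtimes(uv')+v\boxtimes(uu'v')=0
\]
for $u\in O$, $v,v'\in Z$ and any $u'\in C_U$. Take $u'=e$, where $e$ has degree $1$ and $de=1$. The identity then says that $(uev)\boxtimes(ev')$ and $(ev)\boxtimes(uev')$ have the same differential. So $\omega'$ assigns the same class to their $p$th tensor powers. Now $\omega'((y\boxtimes y')^{\otimes p})=\pm\omega(y^{\otimes p})\,\omega(y'^{\otimes p})$ for $y,y'$ of degree $1$, with a sign depending only on $p$. Hence
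\[
\Phi(uv)\Phi(v')=\Phi(v)\Phi(uv').
\]
If $\Phi(v)=0$, taking $v'=uv$ gives $\Phi(uv)^2=0$, and so $\Phi(uv)=0$.
\end{proof}

\begin{lemma}\label{lemma: change of cycle}
Let $x,x',z\in Z_0(C_X)$ with $[x']\neq0$. If $\Phi(\beta(x',z))=0$, then $\Phi(\beta(x,z))=0$.
\end{lemma}

\begin{proof}
Let $q$ be a power of $p$. Define $r\colon X^{\otimes q}\to U$ by multiplying in $\DD$ and then replacing each $t^i$ by $t^{i'}$, where $i'$ is the remainder of $i$ modulo $q$. The automorphism $\varphi^{\otimes q}$ multiplies the product by $t^q$, so $r$ belongs to $P$. In $A$, with the Koszul sign in the first line, we have
\begin{align*}
r(x_1,x_2,\dots,x_q)\beta(x_0,z)&\equiv\pm r(x_0,x_2,\dots,x_q)\beta(x_1,z)&&\pmod{t^q-1},\\
r(x_1,\dots,x_q)&\equiv\lambda(x_1)\cdots\lambda(x_q)&&\pmod{t-1}.
\end{align*}
Since $\DD$ is torsion-free over $\Lambda$, dividing the differences by $t^q-1$ and $t-1$ gives operations of $P$. So the congruences hold in $C$. On cycles they hold modulo $(t^q-1)Z$ and $(t-1)O$ respectively.

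Put $v=\beta(x,z)$, $u=r(x',\dots,x')$ and $Z'=\ker\Phi+(t^q-1)Z$. By Lemma~\ref{lemma: submodule}, $Z'$ is an $O$-submodule, and the first congruence gives $uv\in Z'$. Since $O$ has characteristic $p$, the second gives $u^q\equiv\lambda(x')^{q^2}$ modulo $(t^q-1)O$. Hence $\lambda(x')^{q^2}v\in Z'$. By~\eqref{eq: Phi}, the Laurent polynomial $\Phi(v)$ is divisible by $t^q-1$. As $q$ is arbitrarily large, $\Phi(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo: strict}]
Call $C$ \emph{degenerate} if $\Phi(\beta(x',x'))=0$ for some $x'\in Z_0(C_X)$ with $[x']\ne0$. In that case, let $x$ be any element of $Z_0(C_X)$. Lemma~\ref{lemma: change of cycle} gives $\Phi(\beta(x,x'))=0$. Since $\beta(x',x)=\beta(x,x')^*$, also $\Phi(\beta(x',x))=0$. A second use of the lemma gives $\Phi(\beta(x,x))=0$.

Degeneracy can therefore be tested on any one cycle with non-zero class. Given a quasi-isomorphism $C\to C'$, we test it on such a cycle of $C$ and on its image, and find that $C$ is degenerate if and only if $C'$ is. The algebra $H$ is degenerate, because $H_V=0$. The algebra $A$ is not, because $\Phi(\beta(1,1))=\omega(\epsilon^{\otimes p})=1$.
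\end{proof}

\section{A variant for sparse homology}\label{sec: variant}

The following statement strengthens the variant in~\cite[Section~3]{DCH}.

\begin{theorem}\label{theo: variant}
Let $c\ge1$. Suppose that $H$ is concentrated in degrees divisible by $c$, and that $A$ has an endomorphism acting by $\alpha^w$ on $H_{cw}$. Define $A_S$ and $A_\pi$ using $\bigoplus_w\tau_{\ge cw}A$ in place of $\Rees(A)$. Then all the conclusions of the Main Theorem hold. In the setting of Proposition~\ref{prop: minimal}, if $\alpha^k-1$ is a unit for $1\le k\le n$, then $A$ is $c(n+1)$-formal.
\end{theorem}

\begin{proof}
Place $H_{cw}$ in weight $w$, define the excess as the degree minus $c$ times the weight, and truncate at degree $cw$ in weight $w$. With $T=\alpha^{-w}\varphi$ in weight $w$, we still have $H(M)=H[s]$, $H(I)=sH[s]$, $Ts=\alpha sT$ and $(T-1)M\subset I$. Moreover $H$ lies in excess $0$ and $s$ has positive excess. The proof of the Main Theorem used only these facts.

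In Proposition~\ref{prop: minimal}, only the components $f_{ck}$ and $m_{ck+1}$ can be non-zero, and they carry the coefficients $\gamma_k$ and $s^k$. So we can remove $m_{ck+1}$ for $1\le k\le n$. The next possible component has index $c(n+1)+1$.
\end{proof}

\section{Applications}\label{sec: applications}

Let $\ell$ be an odd prime and $\mathcal O$ the ring of integers of a finite extension of $\QQ_\ell$. We normalize the valuation by $v(\ell)=1$.

\subsection{The radius of formality}
Let $\alpha\in\ZZ_\ell^\times$ have infinite order. Let $h$ be its order modulo $\ell$, and put $a=v(\alpha^h-1)$.

\begin{theorem}\label{theo: radius}
Let $\pi\in\mathcal O$. The algebra $A_\pi$ is classically formal for every associative dg-algebra $A$ over $\mathcal O$ with a lift of $\sigma_\alpha$ if and only if
\[
v(\pi)\ \ge\ \frac1h\Bigl(a+\frac1{\ell-1}\Bigr).
\]
The same bound is sufficient for all the other structures in the Main Theorem. If $\alpha$ is a topological generator of $\ZZ_\ell^\times$, the bound is $\ell/(\ell-1)^2$.
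\end{theorem}

\begin{proof}
By the Main Theorem, Theorem~\ref{theo: optimal} and Lemma~\ref{lemma: fiber}, the necessary and sufficient condition is that $k\,v(\pi)\ge v(D_k)$ for all $k$. The element $\alpha^i-1$ is a unit unless $h$ divides $i$, and $v(\alpha^{hi}-1)=a+v(i)$. So $v(D_k)=am+v(m!)$ with $m=\lfloor k/h\rfloor$. By Legendre's formula, $v(m!)/m$ is at most $1/(\ell-1)$ and tends to this value. Hence the supremum of $v(D_k)/k$ is the stated bound. For a topological generator, $h=\ell-1$ and $a=1$.
\end{proof}

\subsection{Hyperplane arrangements}
For an arrangement defined over $\QQ$, Drummond-Cole and Horel proved that the cochain algebra of the complement is $(\ell-2)$-formal over $\ZZ_\ell$. The same input now constrains the operations of every order.

\begin{cor}
Let $X$ be the complement of a complex hyperplane arrangement defined over $\QQ$. The dg-algebra $C^*(X,\mathcal O)_\pi$ is classically formal whenever $v(\pi)\ge\ell/(\ell-1)^2$. In particular this holds over $\ZZ_\ell$ with $\pi=\ell$.
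\end{cor}

\begin{proof}
By Dirichlet's theorem there is a prime $p$ that generates $(\ZZ/\ell^2)^\times$, and hence generates $\ZZ_\ell^\times$ topologically. As recalled in~\cite[Section~4]{DCH}, \'etale cochains give a model of $C^*(X,\ZZ_\ell)$ with an endomorphism, a Frobenius lift at $p$, that acts on $H^n$ by $p^n$. Extend scalars to $\mathcal O$ and apply Theorem~\ref{theo: radius} with $\alpha=p^{-1}$. The choice of model does not matter, since $A\mapsto A_\pi$ preserves quasi-isomorphisms by Lemma~\ref{lemma: fiber}.
\end{proof}

\end{document}
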